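\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\Delta}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WW}{\mathbb W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\Cs}{\mathrm C^*}
\newcommand{\Mult}{\mathrm M}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
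\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\begin{document}

\begin{center}
\LARGE\bf Induced corepresentations beyond the integrable case:\\ Hilbert modules, continuity and property (T)

\bigskip
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

We determine Kustermans' induced corepresentations for an arbitrary morphism of locally compact quantum groups. We then find the exact condition under which they all come from a single unitary corepresentation on a Hilbert module over the full C$^*$-algebra of the quantum group one induces from. This condition is a form of property (T), strictly weaker than integrability. It holds if and only if induction preserves weak containment, and if and only if this full C$^*$-algebra contains that of the closure of the image as an ideal.

\bigskip

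\section*{Introduction}

Let $H$ be a closed subgroup of a locally compact group $G$. Mackey's construction \cite{Mack} turns unitary representations of $H$ into unitary representations of $G$, and Fell \cite{Fell} proved that it preserves weak containment. Rieffel \cite{Rief} explained both facts at once. There is one unitary representation of $G$, on a Hilbert module over $\Cs(H)$, from which every induced representation is obtained by a tensor product.

Induction for locally compact quantum groups was introduced by Kustermans \cite{Kus}. His data are two quantum groups $(M,\de_M)$, $(N,\de_N)$ and a map $\al : M \to M \ot N$ that models an arbitrary continuous homomorphism $H \to G$. To a unitary corepresentation $U$ of $N$ he associates a coisometric corepresentation $\Ind U$ of $M$. His main theorem says that $\Ind U$ is unitary if $\al$ is integrable. Kasprzak, Khosravi and So\l tan \cite{KKS} showed that integrability amounts to compactness of the kernel together with closedness of the image. Brannan, Daws and Samei \cite{BDS} removed the hypothesis, by proving that every coisometric corepresentation is unitary. Their argument does not tell what $\Ind U$ is, or even whether its carrier space is non-zero.

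The stronger statements of Fell and Rieffel have been studied within the integrable case. Vaes \cite{Va2} gave another construction, for closed quantum subgroups, that applies to Hilbert modules. Kalantar, Kasprzak, Skalski and So\l tan \cite{KKSS} proved that it preserves weak containment, and identified it with the constructions of Kustermans and Rieffel for open quantum subgroups. Kitamura \cite{Kit} constructed induced coactions along integrable morphisms of regular quantum groups. At this level some hypothesis is needed. If $G$ is trivial, induction takes invariant vectors, and this preserves weak containment only when $H$ has property (T).

\medskip

In this paper we find the exact hypothesis. Let $L$ be the quantum group that describes the closure of the image of $\al$. Its full C$^*$-algebra $\Cs(L)$ sits canonically in the bidual of $\Cs(N)$. We first show, for every $\al$, that all $\Ind U$ come from one unitary corepresentation on a Hilbert $\Cs(L)$-module (theorem \ref{univ}). Our main result, theorem \ref{main}, then gives the equivalence of the following conditions.
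\begin{enumerate}
\item All $\Ind U$ come from one unitary corepresentation of $M$ on a Hilbert $\Cs(N)$-module.
\item Induction along $\al$ preserves weak containment.
\item $\Ind U \neq 0$ whenever $U$ weakly contains the restriction of the regular corepresentation of $M$.
\item $\Cs(L)$ is an ideal of $\Cs(N)$.
\end{enumerate}
No regularity, coamenability or separability is assumed. The theorem holds in fact for every quotient of $\Cs(N)$ that is stable under tensoring with corepresentations of $L$. Integrability is equivalent to these conditions together with an amenability condition (proposition \ref{integrable}). So if the dual of $N$ is coamenable, Kustermans' hypothesis is necessary and sufficient for (1).

The equivalence appears to be new for ordinary groups as well. For a countable group $\Gamma$ with dense image in $G$, the conditions say that the translation action of $\Gamma$ on $G$ has Zimmer's property (T). For instance, $\Cs(\SL_3(\R))$ is an ideal of $\Cs(\SL_3(\Z[1/p]))$. The closest earlier results that we know of describe a neighbourhood of the trivial representation only. They are due to Margulis \cite[III.6]{Mar} and Bekka and Louvet \cite{BL}, and led to de Cornulier's notion of a resolution \cite{Cor}. When $M = \C$, condition (4) is the existence of the Kazhdan projection, and the equivalence is known \cite{AW,CN}.

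\medskip

The difficult implication is from (3) to (4). We prove it by applying Baire's theorem to a quantum version of L\'evy's concentration function. The model is the inclusion of $\Z$ as a dense subgroup of the circle, where this function measures the largest atom of a spectral measure.

Sections 1 and 2 collect background and introduce $L$. In section 3 we describe the carrier space, and in section 4 we construct the Hilbert module. Section 5 contains the category argument and section 6 the main theorem. Integrability is treated in section 7, and translation actions in section 8.

\medskip

Our conventions are these. The symbol $\ot$ stands for the Hilbert space, von Neumann algebraic or minimal C$^*$-tensor product, according to the context. We write $\io$ for the identity map, $\chi$ for the flip, $[\,\cdot\,]$ for the closed linear span, $\Mult(\cdot)$ for the multiplier algebra and $B_0(\cdot)$ for the compact operators. We put $\om_{v,w}(x) = \langle xv,w\rangle$. A vector $k \in K$ is also regarded as an operator $\C \to K$. Representations and functionals of a C$^*$-algebra are extended normally to its bidual without change of notation, but $\ker \pi$ always means the kernel in the C$^*$-algebra.

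\section{Preliminaries on corepresentations and morphisms}

Let $(M,\de_M)$ be a von Neumann algebraic quantum group \cite{KV1,KV2}. It acts on the GNS-space $H_M$ of its left Haar weight $\varphi_M$, with GNS-map $\Lambda_M$. The multiplicative unitary $W_M \in M \ot \hat M$ satisfies $\de_M(x) = W_M^*(1 \ot x)W_M$, and its two spaces of slices are $\sigma$-weakly dense in $M$ and $\hat M$. Only scalars satisfy $\de_M(x) = 1 \ot x$ or $\de_M(x) = x \ot 1$. Hence, for a von Neumann algebra $P$ and $Z \in M \ot P$,
\begin{equation}\label{erg}
(\de_M \ot \io)(Z) = Z_{23} \quad \Longrightarrow \quad Z \in 1 \ot P .
\end{equation}
The following variant of \cite[lemma 6.4]{KV1} is also used in \cite[section 7]{Kus}.

\begin{lemma}\label{proj}
If $e \in M \ot B(K)$ is a projection and $(\de_M \ot \io)(e) \leq e_{23}$, then $e \in 1 \ot B(K)$.
\end{lemma}
\begin{proof}
The inequality says that $(W_M^*)_{12}$ leaves the range of $e_{23}$ invariant. Taking slices, we see that $\hat M \ot 1$ leaves the range of $e$ invariant, and therefore commutes with $e$. So $(\de_M \ot \io)(e) = e_{23}$, and (\ref{erg}) applies.
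\end{proof}

Unless we say otherwise, a \emph{corepresentation} of $M$ on $K$ is a unitary $U \in M \ot B(K)$ with $(\de_M \ot \io)(U) = U_{13}U_{23}$. We write $\End(U)$ for its algebra of self-intertwiners and put $U \times U' = U_{12}U'_{13}$.

Let $J_M$, $\hat J_M$ be the modular conjugations of $M$ and $\hat M$. The right regular corepresentation $V_M = (1 \ot \hat J_M J_M)W_M(1 \ot J_M \hat J_M)$ is equivalent to $W_M$ and satisfies $\chi\de_M(x) = V_M(1 \ot x)V_M^*$. Expressing $\de_M$ through $W_M$ and $V_M$ in the corepresentation identity gives Fell's absorption principle:
\begin{equation}\label{absorb}
W_M \times U = U_{23}\,(W_M)_{12}\,U_{23}^* , \qquad U \times V_M = U_{32}^*\,(V_M)_{13}\,U_{32} .
\end{equation}
Thus $W_M \times U$ and $U \times W_M$ are equivalent to multiples of $W_M$.

\medskip

Let $C_0(M)$ be the reduced C$^*$-algebra of $M$ and $\Cs(M)$ the universal C$^*$-algebra of its dual. We recall the following from \cite{Kus2}. There is a unitary $\WW_M \in \Mult(C_0(M) \ot \Cs(M))$ with $\Cs(M) = [\,(\om \ot \io)(\WW_M) \mid \om \in M_*\,]$. The formula $U = (\io \ot \pi_U)(\WW_M)$ is a bijection between corepresentations $U$ and non-degenerate representations $\pi_U$ of $\Cs(M)$, and it preserves intertwiners. The same holds on a Hilbert module $\cE$, where a corepresentation is required to lie in $\Mult(C_0(M) \ot B_0(\cE))$. We write $U \prec U'$, and say that $U'$ \emph{weakly contains} $U$, if $\ker \pi_{U'} \subseteq \ker \pi_U$.

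Let $\delta_M$ be the comultiplication of $\Cs(M)$, with the legs ordered so that $\pi_{U \times U'} = (\pi_U \ot \pi_{U'})\delta_M$. The elements $\delta_M(a)(1 \ot b)$ and $\delta_M(a)(b \ot 1)$ belong to $\Cs(M) \ot \Cs(M)$. Bounded functionals are multiplied by $\nu\mu = (\nu \ot \mu)\delta_M$. There is a non-zero, densely defined, lower semi-continuous weight $\psi$ on $\Cs(M)$ that is right invariant for $\delta_M$. So if $0 \leq c \leq 1$ and $0 < \psi(c) < \infty$, then
\begin{equation}\label{positive}
(\io \ot \mu)\delta_M(c) \neq 0 \quad \text{for every state } \mu \text{ of } \Cs(M) .
\end{equation}

\medskip

Let $(N,\de_N)$ be a second quantum group. By a \emph{morphism} we mean a unital normal injective $^*$-homomorphism $\al : M \to M \ot N$ such that
$$(\al \ot \io)\al = (\io \ot \de_N)\al , \qquad (\de_M \ot \io)\al = (\io \ot \al)\de_M .$$
We need two facts from \cite{Kus2,MRW}. First, every corepresentation $Y$ of $M$ has a \emph{restriction} $Y^\al$, the corepresentation of $N$ determined by
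$$(\al \ot \io)(Y) = Y_{13}\,Y^\al_{23} .$$
Restriction preserves $\times$, and is given by composition with a non-degenerate $^*$-homomorphism $\Cs(N) \to \Mult(\Cs(M))$. Secondly, $\al \mapsto W_M^\al$ is a bijection from the morphisms onto the \emph{bicharacters}. These are the corepresentations $Z \in N \ot \hat M$ of $N$ with $(\io \ot \hat\de_M)(Z) = Z_{13}Z_{12}$.

\begin{lemma}\label{fixed}
The algebra $M^\al = \{\,x \in M \mid \al(x) = x \ot 1\,\}$ is equal to $M \cap \End(V_M^\al)$.
\end{lemma}
\begin{proof}
Write $V = V_M$ and apply $\al \ot \io$ to $\chi\de_M(x) = V(1 \ot x)V^*$. Since $(\io \ot \al)\de_M = (\de_M \ot \io)\al$, this gives
$$V_{13}\,\al(x)_{32}\,V_{13}^* = V_{13}V^\al_{23}\,(1 \ot 1 \ot x)\,(V^\al_{23})^*V_{13}^* .$$
Hence $\chi\al(x) = V^\al(1 \ot x)(V^\al)^*$.
\end{proof}

\section{The data and the closure of the image}

From now on we fix a morphism $\al : M \to M \ot N$ and put $Q = M^\al$. We do not assume that $\al$ is integrable.

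By \cite[section 4]{KKS} and the theorem of Baaj and Vaes \cite{BV}, the $\sigma$-weak closure of $\{\,(\om \ot \io)(W_M^\al) \mid \om \in N_*\,\}$ is a quantum group for the restriction of $\hat\de_M$. We write it as $j(\hat L)$, where $(L,\de_L)$ is a quantum group and $j : \hat L \to \hat M$ is a unital normal embedding that respects the comultiplications. As in \cite{KKS}, $L$ is called the \emph{closure of the image} of $\al$.

The description by bicharacters provides morphisms $\be : M \to M \ot L$ and $\ga : L \to L \ot N$ with
\begin{equation}\label{bich}
W_M^\be = (\io \ot j)(W_L) , \qquad W_M^\al = (\io \ot j)(W_L^\ga) .
\end{equation}
They satisfy
\begin{equation}\label{comp}
(\io \ot \ga)\be = (\be \ot \io)\al ,
\end{equation}
because both sides, applied to the first leg of $W_M$, give $(W_M)_{14}(W_M^\be)_{24}(W_M^\al)_{34}$. If we start from $\ga$ instead of $\al$, we find the same $L$ and the same $\ga$.

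The second half of the next lemma expresses that $\ga$ has dense image; compare \cite{DSW}.

\begin{lemma}\label{full}
We have $M^\be = Q$. Moreover, $\End(Y^\ga) = \End(Y)$ for every corepresentation $Y$ of $L$.
\end{lemma}
\begin{proof}
By construction, $\End(W_M^\al) = j(\hat L)' = \End(W_M^\be)$. Since $V_M$ is equivalent to $W_M$, we get $\End(V_M^\al) = \End(V_M^\be)$, and lemma \ref{fixed} gives $M^\be = Q$. Applied to $\ga$, this says that $L^\ga = L^{\de_L} = \C 1$.

Let $t \in \End(Y^\ga)$. Then $Y(1 \ot t)Y^*$ is fixed by $\ga \ot \io$, so it equals $1 \ot s$ for some operator $s$. Applying $\de_L \ot \io$ to this equality, we get $Y(1 \ot s)Y^* = 1 \ot s$. Therefore $t = s \in \End(Y)$. The other inclusion is clear.
\end{proof}

Put $A = \Cs(N)$ and $D = \Cs(L)$. Let $Y_u$ be the corepresentation of $L$ on $K_u$ that corresponds to the universal representation of $D$. By lemma \ref{full}, $\pi_{Y_u^\ga}$ maps $A^{**}$ onto $D^{**}$.

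\begin{notation}
We denote the central support of this map by $z \in A^{**}$, and identify
$$D \subseteq D^{**} = zA^{**} , \qquad D^* = zA^* .$$
A corepresentation $U$ of $N$ is called singular if $\pi_U(z) = 0$. We write $r : A^{**} \to B(H_L)$ for the normal representation associated with $W_L^\ga$.
\end{notation}

Since $zA \subseteq \Mult(D)$, we have $AD \subseteq D$ and $DA \subseteq D$. For a corepresentation $Y$ of $L$, we have $\pi_{Y^\ga}(x) = \pi_Y(zx)$ for all $x \in A^{**}$. So a corepresentation $U$ of $N$ on $K$ is the direct sum of a restriction $Y^\ga$, acting on $\pi_U(z)K$, and a singular corepresentation. Because restriction preserves $\times$, the products of $A^*$ and $D^*$ agree on $D^*$. Finally, (\ref{bich}) shows that $r$ and $\pi_{W_M^\al}$ have the same kernel.

\section{The carrier space for an arbitrary morphism}

We start by recalling the construction of \cite[sections 3--5]{Kus}. Let $\theta$ be a normal semifinite faithful weight on $Q$, with GNS-representation $\pi_\theta$ on $H_\theta$. The comultiplication restricts to an action of $M$ on $Q$. Let $\Upsilon \in M \ot B(H_\theta)$ be the adjoint of its canonical unitary implementation \cite{Va1}.

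For a corepresentation $U$ of $N$ on $K$ and a Hilbert space $K'$, put
$$\cP_\al(U,K') = \{\,X \in M \ot B(K',K) \mid (\al \ot \io)(X) = U_{23}^*X_{13}\,\} .$$
For two such elements $X_1$, $X_2$, the first leg of $X_2^*X_1$ lies in $Q$. The carrier space $\cK$ is the Hilbert space spanned by the ranges of operators $X_* : H_\theta \ot K' \to \cK$ that satisfy
$$(X_{2*})^*X_{1*} = (\pi_\theta \ot \io)(X_2^*X_1) .$$
In \cite{Kus} only $K' = K$ is used. Allowing all $K'$ changes nothing, since $X_*(v \ot k) = (X(1 \ot k))_*v$.

More generally, let $T \in B(H_M) \ot M \ot B(K',K)$ satisfy $(\io \ot \al \ot \io)(T) = U_{34}^*T_{124}$. It defines a bounded operator $T_* : H_M \ot H_\theta \ot K' \to H_M \ot \cK$, and
\begin{equation}\label{star}
(\om \ot \io)(T_*) = \bigl((\om \ot \io \ot \io)(T)\bigr)_* , \qquad (TS)_* = T_*\,(\io \ot \pi_\theta \ot \io)(S)
\end{equation}
for $\om \in B(H_M)_*$ and $S \in B(H_M) \ot Q \ot B(K'',K')$. This applies to $T = (\de_M \ot \io)(X)$ for $X \in \cP_\al(U,K')$. In particular,
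$$X^\om = (\om \ot \io \ot \io)(\de_M \ot \io)(X)$$
belongs to $\cP_\al(U,K')$. By \cite[propositions 5.1 and 5.2]{Kus}, the formula
\begin{equation}\label{lambda}
\lambda\,(1 \ot X_*) = (\de_M \ot \io)(X)_*\,\Upsilon_{12}^*
\end{equation}
defines an isometry $\lambda \in M \ot B(\cK)$, and $\Ind U = \lambda^*$ satisfies the corepresentation identity. We write $\Ind U = 0$ if $\cK = 0$. As $\pi_\theta$ is faithful, this means that $\cP_\al(U,\C) = 0$.

\medskip

We first treat restrictions, for which absorption gives an explicit generator.

\begin{proposition}\label{omega}
Let $Y$ be a corepresentation of $L$ on $K$. There are a Hilbert space $H$ and a coisometry $\Omega \in \cP_\be(Y,K \ot H)$ such that
$$\Omega(1 \ot 1 \ot h) \in \Mult(B_0(H_M) \ot \pi_Y(D)) \quad \text{for all } h \in H .$$
Moreover, $\cP_\al(Y^\ga,K') = \cP_\be(Y,K')$ for every $K'$.
\end{proposition}
\begin{proof}
The faithful normal representations $j$ and $\io$ of $\hat L$ become equivalent after amplification. By (\ref{bich}), there are therefore a non-zero Hilbert space $H = H_L \ot H_0$ and a corepresentation $R$ of $M$ on $H$ with $R^\be = V_L \ot 1$. Put $Z = \chi(Y^*) \ot 1 \in B(K \ot H)$. The second formula of (\ref{absorb}) gives $R^\be_{13}Z_{23}(R^\be_{13})^* = Y_{12}^*Z_{23}$. So the unitary $\Omega' = R_{13}Z_{23}R_{13}^* \in M \ot B(K \ot H)$ satisfies
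$$(\be \ot \io \ot \io)(\Omega') = R_{14}R^\be_{24}Z_{34}(R^\be_{24})^*R_{14}^* = Y_{23}^*\,\Omega'_{134} .$$
Each of the three factors of $\Omega'$ is a multiplier of $B_0(H_M) \ot \pi_Y(D) \ot B_0(H)$. Hence $\Omega = (1 \ot 1 \ot h_0^*)\Omega'$ is as required, for any unit vector $h_0 \in H$.

If $X \in \cP_\be(Y,K')$, then (\ref{comp}) gives
$$(\be \ot \io \ot \io)(\al \ot \io)(X) = (Y^\ga_{34})^*\,Y_{24}^*\,X_{14} = (\be \ot \io \ot \io)\bigl((Y^\ga_{23})^*X_{13}\bigr) .$$
Since $\be$ is injective, $X \in \cP_\al(Y^\ga,K')$. This applies in particular to $\Omega$. Conversely, let $X \in \cP_\al(Y^\ga,K')$. The first leg of $\Omega^*X$ lies in $Q = M^\be$, so $X = \Omega(\Omega^*X) \in \cP_\be(Y,K')$.
\end{proof}

Next we show that the singular part contributes nothing.

\begin{proposition}\label{support}
Let $U$ be a corepresentation of $N$ on $K$. Then $(1 \ot \pi_U(z))X = X$ for all $X \in \cP_\al(U,K')$. Consequently, $\Ind U = 0$ if and only if $U$ is singular.
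\end{proposition}
\begin{proof}
It suffices to consider $\cP = \cP_\al(U,K)$. Let $e \in M \ot B(K)$ be the supremum of the range projections of the elements of $\cP$. For $X \in \cP$ we have $eX^\om = X^\om$ for all $\om$, so $e_{23}(\de_M \ot \io)(X) = (\de_M \ot \io)(X)$. Hence $(\de_M \ot \io)(e) \leq e_{23}$, and $e = 1 \ot p$ by lemma \ref{proj}. We have to show that $p \leq \pi_U(z)$.

For $X_1,X_2 \in \cP$, the equality $Q = M^\be$ gives $(\be \ot \io)(X_2)^*(\be \ot \io)(X_1) = (X_2^*X_1)_{13}$. So there is a unique partial isometry $Z$, with initial and final projection $1 \ot 1 \ot p$, such that
$$Z\,X_{13} = (\be \ot \io)(X) \quad \text{for all } X \in \cP .$$
By uniqueness, $Z$ commutes with the unitaries in the commutant of $M \ot L \ot B(K)$, so it belongs to this algebra.

Let $X \in \cP$ and $T = (\de_M \ot \io)(X)$. Using the defining relation of $Z$ first for all $X^\om$ and then for $X$, we get
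$$Z_{234}\,T_{124} = (\io \ot \be \ot \io)(T) = (\de_M \ot \io \ot \io)(\be \ot \io)(X) = (\de_M \ot \io \ot \io)(Z)\,T_{124} .$$
The range projections of these $T$ have supremum $(\de_M \ot \io)(e) = 1 \ot 1 \ot p$. Therefore $(\de_M \ot \io \ot \io)(Z) = Z_{234}$. By (\ref{erg}), $Z = 1 \ot Y^*$ for a unitary $Y \in L \ot B(pK)$.

We now have $(\be \ot \io)(X) = Y_{23}^*X_{13}$ for all $X \in \cP$. The identity $(\be \ot \io)\be = (\io \ot \de_L)\be$ gives
$$Y_{34}^*Y_{24}^*X_{14} = (\de_L \ot \io)(Y^*)_{234}\,X_{14} ,$$
so $Y$ is a corepresentation of $L$. By proposition \ref{omega}, $(Y^\ga_{23})^*X_{13} = (\al \ot \io)(X) = U_{23}^*X_{13}$. Thus $U^*$ agrees on $H_N \ot pK$ with the unitary $(Y^\ga)^*$ of this space. So $Y^\ga$ is a subcorepresentation of $U$, and $p \leq \pi_U(z)$.

It follows that $\Ind U = 0$ if $U$ is singular. Otherwise proposition \ref{omega} provides a non-zero $\Omega$.
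\end{proof}

\begin{corollary}\label{tensor}
If $U$ is singular and $Y$ is a corepresentation of $L$, then $U \times Y^\ga$ is singular. Hence
\begin{equation}\label{module}
z(\nu\mu) = (z\nu)\mu \quad \text{for all } \nu \in A^* \text{ and } \mu \in D^* .
\end{equation}
\end{corollary}
\begin{proof}
We use proposition \ref{support} for the morphism $\ga$. Let $X \in \cP_\ga(U \times Y^\ga,\C)$. Then
$$(\ga \ot \io \ot \io)(Y_{13}X) = Y_{14}Y^\ga_{24}\,(Y^\ga_{24})^*U_{23}^*\,X_{134} = U_{23}^*\,(Y_{13}X)_{134} .$$
So $(1 \ot 1 \ot k^*)Y_{13}X \in \cP_\ga(U,\C) = 0$ for every $k$. Thus $X = 0$, and $U \times Y^\ga$ is singular. Taking coefficients, we find that $(1-z)A^*$ is stable under right multiplication by $D^*$. So is $zA^* = D^*$, and (\ref{module}) follows.
\end{proof}

\section{The universal induced corepresentation and its unitarity}

The next lemma is the theorem of Kustermans \cite{Kus} in the general form due to Brannan, Daws and Samei \cite{BDS}. It is now a quick consequence of the existence of $\Omega$.

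\begin{lemma}\label{unitary}
For every corepresentation $U$ of $N$, the operator $\Ind U$ is unitary.
\end{lemma}
\begin{proof}
By proposition \ref{support} we may assume that $U = Y^\ga$. Take $\Omega$ from proposition \ref{omega} and put $T = (\de_M \ot \io)(\Omega)$, which is a coisometry. For $X \in \cP_\al(U,K')$ we have $1 \ot X = TS$, where $S = T^*(1 \ot X)$ has its second leg in $Q$. By (\ref{star}), the range of $1 \ot X_*$ lies in that of $T_*$. So $T_*$ has dense range, and by (\ref{lambda}) the isometry $\lambda$ is onto.
\end{proof}

An intertwiner $t$ from $U$ to $U'$ induces an intertwiner $\Ind t$ from $\Ind U$ to $\Ind U'$, by
$$(\Ind t)X_* = ((1 \ot t)X)_* .$$
The formula for the inner product shows that $\Ind t$ is well defined and bounded, and that $t \mapsto \Ind t$ is normal and preserves products and adjoints. The intertwining property follows from (\ref{star}) and (\ref{lambda}).

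If $\varrho$ is a corepresentation of $M$ on a Hilbert module $\cE$, and $\pi$ is a representation of the coefficient algebra on $K$, we write $\varrho \ot_\pi 1$ for the resulting corepresentation on $\cE \ot_\pi K$.

\begin{theorem}\label{univ}
There are a Hilbert $D$-module $\cE$ and a unitary corepresentation $\varrho \in \Mult(C_0(M) \ot B_0(\cE))$ with the following property. For every corepresentation $U$ of $N$, there is a unitary equivalence, natural in $U$,
$$\Ind U \cong \varrho \ot_{\pi_U|_D} 1 .$$
\end{theorem}
\begin{proof}
Regard $D$ as a subalgebra of $B(K_u)$ and put $U_u = Y_u^\ga$. Let $\cK_u$ be the carrier space of $\Ind U_u = \lambda_u^*$. Define
\begin{align*}
\cP_c &= \cP_\al(U_u,K_u) \cap \Mult(B_0(H_M) \ot D) , \\
\cE &= [\,X_*(v \ot d) \mid X \in \cP_c,\ v \in H_\theta,\ d \in D\,] \subseteq B(K_u,\cK_u) .
\end{align*}
For two of these generators we have
$$\bigl(X_{2*}(v_2 \ot d_2)\bigr)^*X_{1*}(v_1 \ot d_1) = d_2^*\,(\om \ot \io)(X_2^*X_1)\,d_1 ,$$
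where $\om \in B(H_M)_*$ extends $\om_{v_1,v_2}\pi_\theta$. This element lies in $D$, because slices of $\Mult(B_0(H_M) \ot D)$ lie in $\Mult(D)$. So $\cE$ is a Hilbert $D$-module.

Take $\Omega$ from proposition \ref{omega} for $Y_u$. The operator $\Omega_*$ has dense range, since $X_* = \Omega_*(\pi_\theta \ot \io)(\Omega^*X)$ for all $X$. As $\Omega(1 \ot 1 \ot h) \in \cP_c$ for all $h$, we get $[\cE K_u] = \cK_u$.

\smallskip

We now construct $\varrho$. If $X \in \cP_c$, then $(\de_M \ot \io)(X) = (W_M^*)_{12}X_{23}(W_M)_{12}$ is a multiplier of $B_0(H_M \ot H_M) \ot D$. So $X^\om \in \cP_c$ for all $\om$. For $u,w \in H_M$, equation (\ref{lambda}) gives
$$(\om_{u,w} \ot \io)(\lambda_u)\,X_*(v \ot d) = (w^* \ot 1)\,(\de_M \ot \io)(X)_*\,\bigl(\Upsilon^*(u \ot v) \ot d\bigr) .$$
Approximate the vector $\Upsilon^*(u \ot v)$ by finite sums $\sum_i u_i \ot v_i$. By (\ref{star}), the right hand side is then approximated in norm by $\sum_i (X^{\om_i})_*(v_i \ot d) \in \cE$, where $\om_i = \om_{u_i,w}$. So the slices of $\lambda_u$ map $\cE$ into itself. By lemma \ref{unitary}, their closed span is the C$^*$-algebra $\pi_{\Ind U_u}(\Cs(M))$. Hence $\Cs(M)$ acts on $\cE$ by adjointable operators.

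Let $(b_i)$ be an increasing approximate unit of $\Cs(M)$ and $\xi \in \cE$. The net $\xi^*(1-b_i)\xi$ in $D$ decreases to $0$ $\sigma$-weakly on $K_u$, that is, weakly in $D$. By Dini's theorem it converges in norm. So the action is non-degenerate and defines a unitary corepresentation $\varrho$.

\smallskip

Finally, let $U$ be a corepresentation of $N$ on $K$. If $s \in \End(U_u) = D'$, then $1 \ot s$ commutes with $\cP_c$, so $(\Ind s)\xi = \xi s$ for all $\xi \in \cE$. For intertwiners $t_1,t_2$ from $U_u$ to $U$, it follows that
$$\langle (\Ind t_1)\xi_1k_1,(\Ind t_2)\xi_2k_2\rangle = \langle \xi_2^*\xi_1\,t_2^*t_1k_1,k_2\rangle = \langle \pi_U(\xi_2^*\xi_1)\,t_1k_1,t_2k_2\rangle .$$
Decomposing $\pi_U(z)K$ into cyclic subspaces, we find such intertwiners $t_i$ with $\sum_i t_it_i^* = \pi_U(z)$. Therefore $\xi \ot tk \mapsto (\Ind t)\xi k$ defines an isometry on all of $\cE \ot_{\pi_U|_D} K$. It is onto, because $\sum_i (\Ind t_i)(\Ind t_i)^* = \Ind \pi_U(z) = 1$ by proposition \ref{support}. By its definition it is natural in $U$ and intertwines the representations of $\Cs(M)$.
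\end{proof}

\section{A concentration function on the states of $D$}

In order to replace $D$ by $A$ in theorem \ref{univ}, we must compare two topologies on the state space $\cS$ of $D$: pointwise convergence on $A$ and pointwise convergence on $D$. We give $\cS$ the first one.

\begin{definition}
Fix $c \in D$ with $0 \leq c \leq 1$ that satisfies (\ref{positive}) for the quantum group $L$. For $\mu \in \cS$ we define
$$F(\mu) = \|(\io \ot \mu)\delta_L(c)\| = \max\{\,(\nu\mu)(c) \mid \nu \in D^*_+,\ \|\nu\| \leq 1\,\} .$$
\end{definition}

Thus $F(\mu) > 0$ for every $\mu \in \cS$. Although $c$ need not belong to $A$, we have the following.

\begin{lemma}\label{usc}
The function $F$ is upper semi-continuous on $\cS$.
\end{lemma}
\begin{proof}
Let $\mu_i \to \mu$ in $\cS$ with $F(\mu_i) \geq \varepsilon$. Choose $\nu_i \in \cS$ with $(\nu_i\mu_i)(c) \geq \varepsilon$. Passing to a subnet, we may assume that $\nu_i \to \nu \in A^*_+$ pointwise on $A$, and that $\nu_i\mu_i \to \kappa \in D^*_+$ pointwise on $D$. Then $\|\nu\| \leq 1$ and $\kappa(c) \geq \varepsilon$.

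Let $a,e \in A$ with $0 \leq e \leq 1$. For any state $\phi$ of $A$, the Cauchy--Schwarz inequality gives
$$\bigl\|(\io \ot \phi)\bigl(\delta_N(a)(1 \ot (1-e))\bigr)\bigr\| \leq \|a\|\,(1-\phi(e))^{1/2} .$$
We can choose $e$ so that $\mu(e)$, and hence eventually $\mu_i(e)$, is as close to $1$ as we like. Since $\delta_N(a)(1 \ot e) \in A \ot A$, we conclude that $(\io \ot \mu_i)\delta_N(a) \to (\io \ot \mu)\delta_N(a)$ in the norm of $A$. Therefore $\nu_i\mu_i \to \nu\mu$ pointwise on $A$.

Let $a \in A^+$ and $d \in D$ with $0 \leq d \leq 1$. The element $a^{1/2}d\,a^{1/2}$ belongs to $D$ and is dominated by $a$ in $A^{**}$. So
$$\kappa(a^{1/2}d\,a^{1/2}) = \lim_i\,(\nu_i\mu_i)(a^{1/2}d\,a^{1/2}) \leq (\nu\mu)(a) .$$
Letting $d$ increase to $z$, we get $\kappa \leq \nu\mu$ on $A$, and hence on $A^{**}$. Since $c = zc$, equation (\ref{module}) gives
$$\varepsilon \leq \kappa(c) \leq (\nu\mu)(c) = ((z\nu)\mu)(c) \leq F(\mu) . \qedhere$$
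\end{proof}

\begin{lemma}\label{spread}
Let $(\mu_i)$ be a net in $\cS$ that converges to $0$ pointwise on $D$. Then $F$ takes arbitrarily small values on the convex hull of the $\mu_i$.
\end{lemma}
\begin{proof}
The elements $c_i = (\io \ot \mu_i)\delta_L(c)$ are positive contractions in $D$. For $d \in D$ we have $\delta_L(c)(d \ot 1) \in D \ot D$, so $\|c_id\| \to 0$. Given $n$, we can therefore choose $i_1,\ldots,i_n$ successively so that $\|c_{i_k}c_{i_l}\| \leq 1/n$ for $k \neq l$. Then $\|\sum_k c_{i_k}\|^2 \leq 2n$, which means that $F(\frac1n\sum_k\mu_{i_k}) \leq \sqrt{2/n}$.
\end{proof}

Let $\cI$ be a closed ideal of $A$. For a state $\phi$ of $r(\cI)$, we denote by $\tilde\phi$ the unique state of $A$ that equals $\phi r$ on $\cI$. It factors through $r(A)$. The map $\phi \mapsto \tilde\phi$ is affine. It is weak$^*$ continuous, because $|\tilde\phi(a) - \tilde\phi(ae)| \leq \|a\|(1-\tilde\phi(e))^{1/2}$ for positive contractions $e \in \cI$.

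\begin{proposition}\label{baire}
Let $\cI$ be a closed ideal of $A$ with $r(\cI) \neq 0$. Suppose that $\tilde\phi \in \cS$ for every state $\phi$ of $r(\cI)$. Then $r(\cI) \cap r(D) \neq 0$.
\end{proposition}
\begin{proof}
The state space of $r(\cI)$ is a non-empty $G_\delta$ in the compact space of positive functionals of norm at most $1$, so it is a Baire space. By lemma \ref{usc}, the sets $O_n = \{\,\phi \mid F(\tilde\phi) < 1/n\,\}$ are open in it. Their intersection is empty, because $F > 0$. Suppose that $r(\cI) \cap r(D) = 0$. We obtain a contradiction by showing that each $O_n$ is dense.

Let $O$ be a convex open neighbourhood of a state $\phi$ of $r(\cI)$. The C$^*$-algebra $r(\cI) + r(D)$ contains $r(D)$ as an ideal, with quotient $r(\cI)$. So $\phi$ extends to a state $\om$ of $B(H_L)$ that vanishes on $r(D)$. If $P$ is the projection onto $[r(\cI)H_L]$, then $\om(P) = 1$. Hence $\om$ is a weak$^*$ limit of normal states $\om_i$ with $\om_i(P) = 1$.

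The restrictions $\phi_i$ of $\om_i$ to $r(\cI)$ are states that converge to $\phi$, and we may assume that they all lie in $O$. We have $\tilde\phi_i = \om_ir$ on $A$ and therefore, by normality, on $A^{**}$. So $\tilde\phi_i \to 0$ pointwise on $D$. By lemma \ref{spread}, some convex combination of the $\phi_i$ lies in $O \cap O_n$.
\end{proof}

\section{The exact condition for continuity of induction}

We treat the full C$^*$-algebra $A$ and its natural quotients simultaneously.

\begin{definition}
Let $\cJ$ be a closed ideal of $A$. A $\cJ$-corepresentation is a corepresentation $U$ of $N$ with $\pi_U(\cJ) = 0$. We call $\cJ$ stable if $U \times Y^\ga$ is a $\cJ$-corepresentation for every $\cJ$-corepresentation $U$ and every corepresentation $Y$ of $L$.
\end{definition}

In terms of the annihilator $\cJ^\perp \subseteq A^*$, stability means that $\cJ^\perp D^* \subseteq \cJ^\perp$. The zero ideal is stable. Since $\times$ preserves weak containment, (\ref{absorb}) shows that the ideals
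$$\cJ_{\rm red} = \ker \pi_{W_N} , \qquad \cJ_\al = \ker \pi_{W_M^\al} = \ker \pi_{W_L^\ga}$$
are stable too.

\begin{lemma}\label{stable}
If $\cJ$ is stable and some $\cJ$-corepresentation is not singular, then $r(\cJ) = 0$.
\end{lemma}
\begin{proof}
Some non-zero $Y^\ga$ is a $\cJ$-corepresentation. Then so is $Y^\ga \times W_L^\ga = (Y \times W_L)^\ga$, which is a non-zero multiple of $W_L^\ga$.
\end{proof}

\begin{theorem}\label{main}
Let $\al : M \to M \ot N$ be any morphism and $\cJ$ a stable ideal of $A$. The following conditions are equivalent.
\begin{enumerate}
\item There is a unitary corepresentation $\sigma$ of $M$ on a Hilbert $A/\cJ$-module $\cF$ such that $\Ind U \cong \sigma \ot_{\pi_U} 1$ for every $\cJ$-corepresentation $U$.
\item If $U \prec U'$ are $\cJ$-corepresentations, then $\Ind U \prec \Ind U'$.
\item If $U$ is a $\cJ$-corepresentation and $W_M^\al \prec U$, then $\Ind U \neq 0$.
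\item The quotient map $q : A^{**} \to (A/\cJ)^{**}$ sends $D$ into $A/\cJ$.
\end{enumerate}
In that case $q(D)$ is an ideal of $A/\cJ$, and the equivalence in (1) can be chosen natural in $U$.
\end{theorem}
\begin{proof}
(4) $\Rightarrow$ (1). Since $AD + DA \subseteq D$, the algebra $q(D)$ is an ideal. For a $\cJ$-corepresentation $U$, the normal representation $\pi_U$ of $A^{**}$ factors through $q$. So by theorem \ref{univ} we can take $\cF = \cE \ot_q (A/\cJ)$ and $\sigma = \varrho \ot_q 1$.

\smallskip

(1) $\Rightarrow$ (2). This is Rieffel's argument. An element $b \in \Cs(M)$ acts as $0$ on $\cF \ot_{\pi_U} K$ if and only if $\pi_U$ vanishes on all inner products $\langle \xi,b\eta\rangle$ with $\xi,\eta \in \cF$.

\smallskip

(2) $\Rightarrow$ (3). If $W_M^\al \prec U$, then $W_M^\al$ is also a $\cJ$-corepresentation. We have $\Ind W_M^\al \neq 0$, because $W_M^* \in \cP_\al(W_M^\al,H_M)$. So (2) forces $\Ind U \neq 0$.

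\smallskip

(3) $\Rightarrow$ (4). If every $\cJ$-corepresentation is singular, then $q(z) = 0$ and there is nothing to prove. By lemma \ref{stable}, we may therefore assume that $r(\cJ) = 0$. Put
$$\cI = \{\,a \in A \mid q((1-z)a) = 0\,\} = \{\,a \in A \mid \nu(a) = 0 \text{ for all } \nu \in (1-z)\cJ^\perp\,\} .$$
It suffices to prove that $D \subseteq z\cI$, since $q(za) = q(a)$ for $a \in \cI$.

The representation $a \mapsto q((1-z)a)$ defines a singular $\cJ$-corepresentation with kernel $\cI$. By proposition \ref{support} and (3), it does not weakly contain $W_M^\al$. So $r(\cI) \neq 0$. Let $\phi$ be a state of $r(\cI)$. Since $\tilde\phi$ factors through $r(A)$, it lies in $\cJ^\perp$. Hence $(1-z)\tilde\phi$ vanishes on $\cI$, and $\|z\tilde\phi\| \geq \|\tilde\phi|_\cI\| = 1$. This shows that $\tilde\phi = z\tilde\phi \in \cS$. By proposition \ref{baire}, there are $a \in \cI$ and $d \in D$ with
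$$r(a) = r(d) \neq 0 .$$

Next we lift this equality from $B(H_L)$ to $zA^{**}$. Let $\om \in B(H_L)_*$ and $\mu = \om r \in D^*$, and put
$$a_\om = (\io \ot \mu)\delta_N(a) \in A , \qquad d_\om = (\io \ot \mu)\delta_L(d) \in D .$$
If $\nu \in (1-z)\cJ^\perp$, then $\nu\mu \in (1-z)\cJ^\perp$ by stability and (\ref{module}), so $\nu(a_\om) = (\nu\mu)(a) = 0$. Thus $a_\om \in \cI$. If $\nu \in D^*$, then $\nu\mu$ is a coefficient of some $(Y \times W_L)^\ga$, which is a multiple of $W_L^\ga$. So $\nu\mu$ factors through $r$ on $A^{**}$, and
$$\nu(a_\om) = (\nu\mu)(a) = (\nu\mu)(d) = \nu(d_\om) .$$
Hence $d_\om = za_\om$, and all $d_\om$ belong to $D_0 = D \cap z\cI$.

The space $D_0$ is norm closed and is an $A$-bimodule. Its $\sigma$-weak closure is therefore an ideal of $A^{**}$, and by the Hahn--Banach theorem this closure meets $D$ in $D_0$. So $D_0$ is an ideal of $D$. If it were proper, there would be a non-zero corepresentation $Y$ of $L$ with $\pi_Y(D_0) = 0$. Then
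$$(\io \ot \om)(\pi_{Y \times W_L}(d)) = \pi_Y(d_\om) = 0 \quad \text{for all } \om .$$
As $Y \times W_L$ is a non-zero multiple of $W_L$, this contradicts $r(d) \neq 0$. We conclude that $D = D_0 \subseteq z\cI$.
\end{proof}

\begin{definition}
We say that $\al$ has property (T) if the conditions of theorem \ref{main} hold for $\cJ = 0$.
\end{definition}

In that case $D$ is an ideal of $A$. So restriction identifies the space of irreducible corepresentations of $L$ homeomorphically with an open subset of that of $N$.

\begin{remark}\rm
If $L$ is compact, for instance if $M = \C$, then $\al$ has property (T) exactly when $N$ has it. Indeed, $W_L$ contains the trivial corepresentation, so property (T) for $N$ gives (3). Conversely, $D$ contains the projection onto the invariant vectors, so (4) provides a Kazhdan projection in $A$.
\end{remark}

For the ideal $\cJ_\al$, the theorem becomes a dichotomy for two C$^*$-algebras on $H_L$.

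\begin{corollary}\label{dich}
Either $r(D) \subseteq r(A)$ or $r(D) \cap r(A) = 0$. The first case occurs if and only if the conditions of theorem \ref{main} hold for $\cJ_\al$.
\end{corollary}
\begin{proof}
Since $r$ factors through $q$, condition (4) gives $r(D) \subseteq r(A)$. It remains to deduce (3) from the assumption that $D_1 = r(D) \cap r(A)$ is non-zero. The algebra $D_1$ is an ideal of $r(A)$. It is also an ideal of $r(D)$, since its inverse image in $D$ is a closed $A$-bimodule. A $\cJ_\al$-corepresentation $U$ with $W_M^\al \prec U$ defines a faithful representation of $r(A)$. On the essential subspace of $D_1$, its restriction to $D_1$ extends to $r(D)$. This gives a non-zero corepresentation $Y$ of $L$, and $\pi_U(a) = \pi_Y(za)$ on this subspace because both sides act in the same way on the image of $D_1$. So $U$ is not singular.
\end{proof}

\section{The place of the integrability condition}

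By \cite[proposition 6.2]{Kus}, $\al$ is integrable if and only if $(\io \ot \varphi_N)\al(x^*x)$ is bounded for some non-zero $x \in M$. We now compare this with property (T). The equivalence of (1) and (2) below is a variant of the integrability criteria in \cite[section 5]{Va1} and \cite{KKS}.

\begin{proposition}\label{integrable}
The following conditions are equivalent.
\begin{enumerate}
\item $\al$ is integrable.
\item $\Ind W_N \neq 0$.
\item $W_M^\al \prec W_N$, and $\al$ has property (T).
\item $W_M^\al \prec W_N$, and the conditions of theorem \ref{main} hold for $\cJ_{\rm red}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) $\Rightarrow$ (2). Take $x$ as above. The operator $\xi = (\io \ot \Lambda_N)(\al(x))$ of \cite[section 1]{Kus} is a non-zero element of $M \ot B(\C,H_N)$ with $(\om \ot \io)(\xi) = \Lambda_N((\om \ot \io)\al(x))$ for all $\om \in M_*$. By the definition of $W_N$, we have for $\phi \in N_*$ that
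$$(\om \ot \phi \ot \io)\bigl((W_N^*)_{23}\,\xi_{13}\bigr) = \Lambda_N\bigl((\om \ot \phi \ot \io)(\io \ot \de_N)\al(x)\bigr) = ((\om \ot \phi)\al \ot \io)(\xi) .$$
So $\xi \in \cP_\al(W_N,\C)$.

\smallskip

(2) $\Rightarrow$ (1). Let $\hat\Lambda_N$ be the GNS-map of the dual Haar weight and $w = \hat J_N\hat\Lambda_N(b)$, with $b$ in its domain. Then $|\om_{u,w}(y^*)| \leq \|b\|\,\|u\|\,\|\hat\Lambda_N(y)\|$ for all $u \in H_N$ and all $y$ in this domain. Since $\varphi_N$ is the dual weight of $\hat\varphi_N$ (see \cite{KV2}), this means that
$$\|\Lambda_N((\io \ot \om_{u,w})(W_N^*))\| \leq \|b\|\,\|u\| .$$
Let $\xi \in \cP_\al(W_N,\C)$ be non-zero, and choose $w$ of this form with $x = (1 \ot w^*)\xi \neq 0$. Take $v \in H_M$ and write $\xi v = \sum_i e_i \ot u_i$ for an orthonormal basis $(e_i)$ of $H_M$. Then $(\om_{v,e_i} \ot \io)\al(x) = (\io \ot \om_{u_i,w})(W_N^*)$, so
$$\varphi_N\bigl((\om_{v,v} \ot \io)\al(x^*x)\bigr) = \sum_i \|\Lambda_N((\io \ot \om_{u_i,w})(W_N^*))\|^2 \leq \|b\|^2\,\|\xi v\|^2 .$$
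Hence $\al$ is integrable.

\smallskip

(2) $\Rightarrow$ (3). Since $W_N$ is not singular, lemma \ref{stable} for $\cJ_{\rm red}$ gives $W_M^\al \prec W_N$. Choose $\xi \in \cP_\al(V_N,\C)$ and $v \in H_M$ with $\|\xi v\| = 1$. Define the normal state $\phi$ of $N$ by $\phi(y) = \langle(1 \ot y)\xi v,\xi v\rangle$, and put $a = (\phi \ot \io)(\WW_N) \in A$.

Let $U$ be any corepresentation of $N$ on $K$, and put $X = \xi_{13}^*\,U_{32}^*\,\xi_{13} \in M \ot B(K)$. By (\ref{absorb}),
$$(\al \ot \io)(X) = \xi_{14}^*\,(V_N)_{24}\,U_{43}^*\,(V_N^*)_{24}\,\xi_{14} = U_{23}^*X_{13} .$$
Also $(\om_{v,v} \ot \io)(X^*) = \pi_U(a)$. Therefore $\Ind U = 0$ implies $\pi_U(a) = 0$.

On the other hand, $\pi_{W_M^\al}(a) \neq 0$. Otherwise the unital normal map $(\io \ot \phi)\al$ would annihilate the first leg of $W_M$, and hence all of $M$. So condition (3) of theorem \ref{main} holds for $\cJ = 0$.

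\smallskip

The implication (3) $\Rightarrow$ (4) is trivial. For (4) $\Rightarrow$ (2), apply condition (3) of theorem \ref{main} to $U = W_N$.
\end{proof}

If the dual of $N$ is coamenable, then $\cJ_{\rm red} = 0$ and every corepresentation is weakly contained in $W_N$. This gives the following.

\begin{corollary}
Suppose that the dual of $N$ is coamenable. Then induction along $\al$ is given by a Hilbert $\Cs(N)$-module, or equivalently preserves weak containment, if and only if $\al$ is integrable.
\end{corollary}

\section{A correspondence with rigidity properties of translation actions}

Let $\Gamma$ be a countable group, $G$ a second countable locally compact group and $f : \Gamma \to G$ a homomorphism with dense image. We take $M = L^\infty(G)$, $N = \ell^\infty(\Gamma)$ and $\al(u)(x,s) = u(xf(s))$. Then $L = M$, $A = \Cs(\Gamma)$ and $D = \Cs(G)$. If $\lambda_G$ is the left regular representation, then $W_M^\al = \lambda_Gf$ and $r(D) = \Cs_r(G)$.

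For a representation $U$ of $\Gamma$ on a separable space $K$, we have $\Ind U \neq 0$ if and only if there is a non-zero measurable $X : G \to K$ with
\begin{equation}\label{equiv}
X(xf(s)) = U_s^*X(x) \quad \text{for all } s \in \Gamma \text{ and almost all } x \in G .
\end{equation}
Such an $X$ is bounded, since its norm is invariant and hence constant.

Write $sx = f(s)x$, and fix a probability measure $m$ on $G$ equivalent to Haar measure. Let $b$ be a Borel cocycle for this action, with values in the unitary group of a separable space $K$. A sequence of measurable unit vector fields $\xi_n : G \to K$ is \emph{almost invariant} if $\|b(s,x)\xi_n(x) - \xi_n(sx)\| \to 0$ in $m$-measure for every $s$. The action has \emph{property (T)} in the sense of Zimmer \cite{Zim} if every cocycle with such a sequence has an invariant unit field. It is \emph{strongly ergodic} if every bounded sequence $(u_n)$ in $L^\infty(G)$, with $u_n(s\,\cdot) - u_n \to 0$ in measure for all $s$, satisfies $u_n - \int u_n\,dm \to 0$ in measure. See \cite{Ioa} for a study of these two properties for translation actions.

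\begin{proposition}\label{classical}
\begin{enumerate}
\item The morphism $\al$ has property (T) if and only if the action of $\Gamma$ on $G$ has property (T).
\item The conditions of theorem \ref{main} hold for $\cJ_\al$ if and only if this action is strongly ergodic.
\end{enumerate}
\end{proposition}
\begin{proof}
We start with a construction used in both parts. Fix a unit vector $\eta \in L^2(G)$. By density, there are Borel maps $s_n : G \to \Gamma$ with $\|\lambda_G(f(s_n(x)))\eta - \lambda_G(x)\eta\| < 1/n$ for all $x$. Suppose that a representation $U$ of $\Gamma$ has unit vectors $k_l$ with
\begin{equation}\label{coef}
\langle U_sk_l,k_l\rangle \to \langle\lambda_G(f(s))\eta,\eta\rangle \quad \text{for all } s \in \Gamma .
\end{equation}
The fields $\xi_{n,l}(x) = U_{s_n(x)}k_l$ satisfy
$$\lim_l\|U_s\xi_{n,l}(x) - \xi_{n,l}(sx)\| = \|\lambda_G(f(s\,s_n(x)))\eta - \lambda_G(f(s_n(sx)))\eta\| < 2/n .$$
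By dominated convergence, the $\xi_{n,l(n)}$ are almost invariant for the cocycle $b(s,x) = U_s$ as soon as $l(n)$ grows fast enough.

\smallskip

1) Suppose that the action has property (T), and let $\lambda_Gf \prec U$. To prove that $U$ is not singular, we may replace it by a separable subrepresentation of an infinite multiple, chosen so that (\ref{coef}) holds. We get an invariant unit field $\xi$, and $X(x) = \xi(x^{-1})$ satisfies (\ref{equiv}).

Conversely, let $\al$ have property (T), and let $b$ have almost invariant unit fields $\xi_n$. Define $U$ on $L^2(G,K)$ by $(U_s\zeta)(sx) = b(s,x)\zeta(x)$. For each $\eta' \in L^2(G)$, the coefficients of the vectors $\eta'\xi_n$ converge to the coefficient of $\eta'$ in $\lambda_Gf$. So $\lambda_Gf \prec U$, and $K_0 = \pi_U(z)L^2(G,K)$ is non-zero.

The space $K_0$ is the largest invariant subspace on which $U$ extends continuously to $G$. It consists of the $\zeta$ such that $U_{t_n}\zeta \to \zeta$ whenever $f(t_n) \to e$, and is therefore stable under multiplication by $C_0(G)$. By density, the representations of $G$ and $C_0(G)$ on $K_0$ are covariant. The imprimitivity theorem \cite{Mack} gives an isometry $L^2(G) \to K_0$ that intertwines both. This isometry is multiplication by a unit field, which is invariant for $b$.

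\smallskip

2) We use corollary \ref{dich}. Suppose that $\Cs_r(G) \subseteq r(A)$, and let $(u_n)$ be as in the definition of strong ergodicity. Its weak$^*$ cluster points are invariant, hence constant. Passing to subsequences and subtracting a constant, we may assume that $u_n \to 0$ weak$^*$. We have $u_ny - yu_n \to 0$ strongly for all $y \in r(A)$. For $g,h \in C_c(G)$, the vectors $\lambda_G(g)u_nh$ tend to $0$ in norm, because $\lambda_G(g)$ is Hilbert--Schmidt on the functions supported in a fixed compact set. So $u_n\lambda_G(g)h \to 0$. Hence $u_n \to 0$ strongly, that is, in measure.

Now suppose that $\Cs_r(G) \cap r(A) = 0$. As in the proof of proposition \ref{baire}, there are normal states of $\lambda_G(G)''$ that converge to $\om_{\eta,\eta}$ on $r(A)$ and to $0$ on $\Cs_r(G)$. By separability we may take a sequence, and as $\lambda_G(G)''$ is in standard form they are given by unit vectors $k_l \in L^2(G)$. So (\ref{coef}) holds for $U = \lambda_Gf$. Put
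$$\zeta_{n,l}(x) = \lambda_G(x)^*\xi_{n,l}(x) = \lambda_G\bigl(x^{-1}f(s_n(x))\bigr)k_l .$$
Since $s_n$ has countable range, the image of $m$ under $x \mapsto x^{-1}f(s_n(x))$ has a density $g_n \in L^1(G)$. Thus $\int\zeta_{n,l}\,dm = \lambda_G(g_n)k_l \to 0$ as $l \to \infty$. Fix summable weights $w_s > 0$. For $\zeta_n = \zeta_{n,l(n)}$ with $l(n)$ large enough, we have $\int\zeta_n\,dm \to 0$ and
$$\varepsilon_n = \sum_s w_s\int\|\zeta_n(sx) - \zeta_n(x)\|^2\,dm(x) \to 0 .$$

We pass to scalar functions by the usual Gaussian construction. Let $\mathcal G$ be the isonormal Gaussian process on the real Hilbert space underlying $L^2(G)$, and put $u_n(x) = \exp(i\,\mathcal G(\zeta_n(x)))$. With $t = \|\zeta_n(x) - \zeta_n(y)\|^2 \leq 4$, the expectation of $|u_n(x) - u_n(y)|^2$ is $2 - 2e^{-t/2}$, which lies between $t/3$ and $t$. So for large $n$ the random variable $\iint|u_n(x) - u_n(y)|^2\,dm\,dm$ has expectation at least $1/2$. Being at most $2$, it exceeds $1/4$ with probability at least $1/8$. Also $\sum_s w_s\int|u_n(sx) - u_n(x)|^2\,dm \leq 9\varepsilon_n$ with probability at least $8/9$. Samples with both properties show that the action is not strongly ergodic.
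\end{proof}

Lattices in products provide examples. The use of Mackey induction in the next proof goes back to Margulis \cite[III.6]{Mar}.

\begin{corollary}
Let $\Gamma$ be a lattice in a product $G \times G'$ of second countable locally compact groups, whose projection $f$ to $G$ has dense image. Then $\Cs(G) \subseteq \Cs(\Gamma)^{**}$ is an ideal of $\Cs(\Gamma)$ if and only if $G'$ has property (T).
\end{corollary}
\begin{proof}
Let $G'$ have property (T) and $\lambda_Gf \prec U$, where we may take $U$ separable. Since $\Gamma$ has finite covolume, the representation of $G \times G'$ induced from $U$ weakly contains $\lambda_G \ot 1$. So it has a non-zero $G'$-invariant vector, and this is a function on $G$ that satisfies (\ref{equiv}). Now apply theorem \ref{main}.

Conversely, let $\al$ have property (T), and let $\pi$ be a separable representation of $G'$ with almost invariant vectors. Its pull-back $U$ to $\Gamma$ weakly contains the trivial representation, so $\Ind U \neq 0$ by theorem \ref{main}. If $X \neq 0$ satisfies (\ref{equiv}), then $(x,y) \mapsto \pi(y)X(x)$ is a non-zero $G'$-invariant vector in $L^2((G \times G')/\Gamma) \ot \pi$. Hence $\pi$ has a non-zero finite dimensional subrepresentation. By the theorem of Bekka and Valette \cite{BeVa}, a $\sigma$-compact group for which this always happens has property (T).
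\end{proof}

\begin{remark}\rm
Consider the lattice $\Gamma = \SL_n(\Z[1/p])$ in $\SL_n(\R) \times \SL_n(\mathbb Q_p)$, with $G = \SL_n(\R)$. Here $\al$ is not integrable, because the image of $f$ is not closed \cite{KKS}. For $n \geq 3$ it has property (T), so the whole unitary dual of $\SL_n(\R)$ is an open subspace of that of $\Gamma$. For $n = 2$ the conditions of theorem \ref{main} fail for $\cJ = 0$. They hold for $\cJ_\al$, because the action is strongly ergodic \cite{BISG}.

Property (T) for $\al$ is strictly stronger than $f$ being a resolution in the sense of \cite{Cor}, which asks for continuity at the trivial representation only. The quotient map $\SL_2(\Z) \ltimes \Z^2 \to \SL_2(\Z)$ is a resolution. But the regular representation of the first group is singular and weakly contains that of the second. So in condition (3) of theorem \ref{main}, one cannot replace $W_M^\al$ by the trivial corepresentation.
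\end{remark}

\end{document}
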